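\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand*{\D}{\mathcal{D}}
\newcommand*{\E}{\mathcal{E}}
\newcommand*{\X}{\mathcal{X}}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\K}{\mathcal{K}}
\newcommand*{\OO}{\mathcal{O}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\fg}{\mathfrak{g}}
\newcommand*{\fh}{\mathfrak{h}}
\newcommand*{\fp}{\mathfrak{p}}
\newcommand*{\fq}{\mathfrak{q}}
\newcommand*{\cotimes}{\mathbin{\hat{\otimes}}}
\newcommand*{\SHom}{\mathfrak{Hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
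\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Equivariant cyclic homology for almost connected groups]
{Equivariant periodic cyclic homology and the Green-Julg theorem for almost connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that bivariant equivariant periodic cyclic homology does not change when a locally compact group $G$ is replaced by a closed subgroup $H$ such that $G/H$ is contractible. No condition on the algebras is needed. In particular the theory for an almost connected group is equivalent to the theory for a maximal compact subgroup $K$, and almost connected groups are the only ones which admit such a reduction. As a consequence we extend Voigt's Green-Julg theorem from compact groups to all almost connected groups, in the form $HP^G_*(C^\infty_c(G/K),A)\cong HP_*(A\rtimes G)$.
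\end{abstract}

\maketitle

\section{Introduction}

Bivariant equivariant periodic cyclic homology $HP^G_*(A,B)$ was constructed by Voigt \cite{V} for all locally compact groups $G$ and all pro-$G$-algebras $A$ and $B$. Apart from the formal properties of the theory, the main results of \cite{V} are the Green-Julg theorem $HP^G_*(\CC,A)\cong HP_*(A\rtimes G)$ for compact groups, which builds on work of Brylinski, Block and Bues, and a dual statement for discrete groups. These theorems have since been carried over to compact and discrete quantum groups \cite{VBS}, and the first one also to proper ample groupoids \cite{PV}. None of these versions applies to a noncompact connected group.

In this paper we determine the theory for such groups. Our main result, theorem \ref{main}, says that restriction is an isomorphism
\[
HP^G_*(A,B)\cong HP^H_*(A,B)
\]
for all pro-$G$-algebras $A$ and $B$ whenever $H$ is a closed subgroup of a locally compact group $G$ and $G/H$ is contractible. The subgroup need not be compact, and there is no assumption on the group of components of $G$. The most important case is that of an almost connected group $G$ and a maximal compact subgroup $K$. Here restriction is even an equivalence of categories. The analogous statement in $KK$-theory is false, because Kasparov's element $\gamma$ \cite{Kasparov} restricts to $1$ on $K$ but differs from $1$ for noncompact groups with property (T). From the main result we deduce the Green-Julg theorem
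\[
HP^G_*(C^\infty_c(G/K),A)\cong HP_*(A\rtimes G)
\]
for all almost connected groups and all pro-$G$-algebras. For $G=K$ this is the theorem of Voigt.

The closest earlier results concern crossed products. Elliott, Natsume and Nest \cite{ENN} proved a Thom isomorphism for actions of $\RR$. For real algebraic groups, Nistor \cite{Nistor} compared $HP_*(A\rtimes G)$ with $HP_*(A\rtimes K)$ after localization at a maximal ideal of the algebra of smooth class functions. Recently Gastaldi \cite{Gastaldi} combined Nistor's theorem with the Dirac-dual Dirac method and obtained a global comparison for almost connected Lie groups, after tensoring the locally convex algebra $A$ with a smooth Schatten ideal. These papers do not treat the groups $HP^G_*(A,B)$. For crossed products our method gives a global homotopy equivalence of cyclic complexes, without stabilization and without the assumption that $G$ is a Lie group (theorem \ref{equivalence}). The results just mentioned are not used in the proofs.

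The idea is as follows. Locally on $G$ we realize the action of a group element $s$ as the time one map of a vector field $v$ on a contractible manifold. Let $u$ be the operator on differential forms which averages over the flow from time zero to time one. Then $d-u\iota_v$ and $ud-\iota_v$ both have square $\id-s^*$, so both define paracomplexes. The first is controlled by the Poincar\'e lemma and computes the theory for $G$. The second is controlled by the Koszul complex of $v$ and computes the theory for $H$. Although $u$ need not be invertible, the two are homotopy equivalent. The use of a Cartan differential on fixed point sets is borrowed from the work of Block and Getzler on compact groups \cite{BG}; a Cartan model for noncompact groups was given by Getzler \cite{Getzler}.

The paper is arranged as follows. Section \ref{secprel} fixes notation, and in section \ref{secres} we construct the restriction map. The comparison of the two paracomplexes is carried out in section \ref{secflow}. In section \ref{sechom} we break up a contractible homogeneous space into elementary pieces and construct the required vector fields for each of them. The main theorem is proved in section \ref{secmain}. Section \ref{secdesc} provides a descent functor, and section \ref{secGJ} contains the Green-Julg theorem.

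We do not discuss the equivariant Thom isomorphism which would be needed to replace $C^\infty_c(G/K)$ by a shift in degree, as in \cite{Nistor} and \cite{Gastaldi}.

\section{Paracomplexes and smooth families}\label{secprel}

In this section we collect the material from \cite{V} which is used later and prove two lemmas on exactness. References to \cite{V} follow the numbering of the arXiv version.

We work with complete bornological vector spaces and projective systems of them, and linear maps are always bounded. A $G$-module is a smooth representation in the sense of \cite{Meyer}. We write $\D(G)$ for the space of test functions, and $\E(G,W)$ for the space of functions $f$ such that $\chi f\in\D(G)\cotimes W$ for all $\chi\in\D(G)$. A pro-$G$-module is relatively projective if it has the lifting property for equivariant maps which admit a linear section. This holds for $\D(G)\cotimes W$, where $W$ is any pro-$G$-module \cite[lemma 4.3]{V}. As in \cite{V}, formulas involving elements of pro-objects stand for the morphisms they describe.

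Let $\OO_G$ be $\D(G)$ with pointwise multiplication and the conjugation action. An $\OO_G$-linear map $\OO_G\cotimes V\to\OO_G\cotimes W$ is the same as a linear map $V\to\E(G,W)$. We think of it as a smooth family of maps $\phi(s):V\to W$ indexed by $s\in G$. It is covariant if $\phi(gsg^{-1})=g\phi(s)g^{-1}$. The symmetry operator $T$ is the family $s\mapsto s^{-1}$. All \emph{paracomplexes} in this paper have the form $\OO_G\cotimes W$, where $W$ is a $\mathbb{Z}_2$-graded pro-$G$-module with an odd covariant family $\partial$ such that
\[
\partial(s)^2=\id-s^{-1}.
\]
We call the paracomplex \emph{projective} if $W$ is relatively projective. The covariant maps between two paracomplexes $P$ and $M$ form a complex $\SHom_G(P,M)$ with differential $\nabla\phi=\partial\phi-(-1)^{|\phi|}\phi\partial$.

For a pro-$G$-algebra $A$ put $C_n^G(A)=\OO_G\cotimes A^{\cotimes(n+1)}$. For $i<n$ let $d_i$ multiply the entries $a_i$ and $a_{i+1}$, and set
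\[
t(s;a_0,\dots,a_n)=(s;s^{-1}\cdot a_n,a_0,\dots,a_{n-1}),\qquad d_n=d_0t.
\]
The space of equivariant $n$-forms is $\Omega^n_G(A)=C^G_n(A)\oplus C^G_{n-1}(A)$, with $C^G_{-1}(A)=0$. The operators $b$ and $B$ on forms are given by universal formulas in the $d_i$ and $t$. We write $\X_G(A)$ for the paracomplex $\theta\Omega_G(A)=\prod_n\Omega^n_G(A)$ with differential $B+b$, the product being taken in the pro-category.

An equivariant pairing $\beta:F\times E\to\CC$ of $G$-modules defines a $G$-algebra $l(\beta)=E\cotimes F$ with product $(e\otimes f)(e'\otimes f')=\beta(f,e')\,e\otimes f'$. The integration pairing on $\D(G)$ gives the algebra $\K_G$. Finally, the tensor product $M\boxtimes M'$ of two paracomplexes is $M\cotimes_{\OO_G}M'$ with the differential
\begin{equation}\label{box}
\partial(x\otimes y)=\partial x\otimes T^{|x|}y+(-1)^{|x|}x\otimes\partial y,\qquad |x|\in\{0,1\}.
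\end{equation}

\begin{theorem}[Voigt]\label{quoted}
Let $G$ be a locally compact group and let $A,B$ be pro-$G$-algebras.
\begin{enumerate}
\item[a)] $HP^G_*(A,B)$ is the homology of $\SHom_G(\X_G(A\cotimes\K_G),\X_G(B\cotimes\K_G))$.
\item[b)] If an extension $0\to A\to R\to B\to0$ is split by an equivariant homomorphism, then the induced map $\X_G(A)\oplus\X_G(B)\to\X_G(R)$ is a homotopy equivalence.
\item[c)] There is a natural homotopy equivalence $\X_G(A)\boxtimes\X_G(B)\simeq\X_G(A\cotimes B)$. Moreover $\X_G(\CC)\simeq\OO_G$, concentrated in degree zero.
\item[d)] If $G$ is compact, there is a natural isomorphism $HP^G_*(\CC,A)\cong HP_*(A\rtimes G)$.
\end{enumerate}
\end{theorem}

In view of \cite[theorem 8.6]{V}, part a) is the definition of $HP^G_*$, part b) follows from theorem 12.1, part c) from corollary 13.6, lemma 8.3 and proposition 10.5, and part d) is theorem 15.1 of \cite{V}. We denote by $HP^G$ the category of pro-$G$-algebras with morphisms $HP^G_*(A,B)$. Its isomorphisms of degree zero are called $HP^G$-equivalences. Naturality in an algebra refers to equivariant homomorphisms.

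We also need families over other parameter spaces. Let $\bar G=G/L$ be a quotient of $G$ which is a Lie group. If $Z$ is a $\bar G$-manifold with an equivariant smooth map to $\bar G$, where $\bar G$ acts on itself by conjugation, we put $Z_G=G\times_{\bar G}Z$. For a Lie group $G$ this is a manifold. In general, test functions on $Z_G$ are by definition restrictions of test functions on $G\times Z$, and they have the following local description. Recall that $\D(G)$ is the union of the spaces $\D(G/k)$ for arbitrarily small compact subgroups $k$ such that $G/k$ is a manifold \cite{Meyer}. One-parameter subgroups of $\bar G$ lift to $G$ \cite{MZ}. Products of such lifts give local sections of $G\to\bar G$, which trivialize all the bundles $G/k\to\bar G$ at once. Hence $Z_G$ is covered by sets $O\times L$ with $O\subset Z$ open, on which the test functions are $\D(O)\cotimes\D(L)$. Geometric constructions on $Z$ thus extend to $Z_G$, with $L$ as a parameter.

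For an equivariant vector bundle $\xi$ over $Z$ let $\E(Z_G,\xi\otimes W)$ be the space of smooth $W$-valued sections of $\xi$ over $Z_G$, defined by cutting off with test functions as above. For a pro-$G$-module $W$ this is understood levelwise.

\begin{lemma}\label{average}
Let $C$ be a complex whose terms are of the form $\E(Z_G,\xi\otimes W)$. Assume that the differentials are equivariant and are given by differential operators, pullbacks or smooth families of maps between the coefficients. If $C$ has a linear contraction and $V$ is a relatively projective pro-$G$-module, then $\Hom_G(V,C)$ is exact.
\end{lemma}

\begin{proof}
The integration map $\mu(f\otimes x)=\int_Gf(g)\,g\cdot x\,dg$ is defined and bounded on $\D(G)\cotimes V$ and on $\D(G)\cotimes C$. In the second case this holds because compactly supported sections form a $G$-module, and the values of the integral on a compact set involve only the values of $x$ on a compact set. The map $\mu$ commutes with the differentials, and it is equivariant if $G$ acts on the first factor alone. On $V$ it has the linear section $x\mapsto(g\mapsto\chi(g)g^{-1}\cdot x)$, where $\int\chi=1$, and therefore an equivariant section $\sigma$. If $h$ contracts $C$, then $\phi\mapsto\mu(\id\otimes h\phi)\sigma$ contracts $\Hom_G(V,C)$.
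\end{proof}

\begin{lemma}\label{filtration}
Let $\delta=\delta_{-1}+\delta_0+\delta_1$ be an operator of square zero on a product $\prod_{n\geq0}C_n$ of vector spaces, where $\delta_i$ has degree $i$. If $\delta_{-1}$ is exact, then so is $\delta$.
\end{lemma}

\begin{proof}
The lowest component $c_n$ of a cycle $c$ satisfies $\delta_{-1}c_n=0$, so $c_n=\delta_{-1}e_{n+1}$ for some $e_{n+1}\in C_{n+1}$. The cycle $c-\delta e_{n+1}$ vanishes in degrees $\leq n$. Repeating this step we get $c=\delta\sum_je_j$.
\end{proof}

\section{Resolutions and restriction}\label{secres}

The description of $HP^G_*$ in theorem \ref{quoted} involves the algebra $\K_G$, which depends on the group. In this section we remove this dependence and define restriction to closed subgroups.

A chain map $f$ of paracomplexes is a \emph{weak equivalence} if $\SHom_G(P,f)$ is a quasi-isomorphism for every projective $P$. A \emph{resolution} of $M$ is a weak equivalence $P\to M$ with $P$ projective. Any two resolutions of $M$ are homotopy equivalent over $M$, by a map which is unique up to homotopy.

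For a nonzero equivariant pairing $\beta:F\times E\to\CC$ and $x_i=a_i\otimes e_i\otimes f_i$ put
\[
\tr(s;x_0,\dots,x_n)=\beta(f_0,e_1)\cdots\beta(f_{n-1},e_n)\,\beta(f_n,s\cdot e_0)\,(s;a_0,\dots,a_n).
\]
This is covariant and commutes with $t$ and the $d_i$. The next proposition and its proof are adapted from the case of $\K_G$ in \cite[section 16]{V}.

\begin{prop}\label{trace}
The chain map $\tr:\X_G(A\cotimes l(\beta))\to\X_G(A)$ is a weak equivalence for every pro-$G$-algebra $A$. If $E$ is relatively projective, it is a resolution.
\end{prop}

\begin{proof}
Apply theorem \ref{quoted} b) to $0\to A\to A^+\to\CC\to0$ and to its tensor product with $l(\beta)$. It follows that the trace map for $A$ is, up to homotopy, a direct summand of the trace map for $A^+$. So we may assume that $A$ is unital.

We claim that $\tr$ is an $\OO_G$-linear homotopy equivalence for the boundary $b$. The complex $(\Omega_G,b)$ is the mapping cone of a chain map from the bar complex $(C^G_n,\sum_{i<n}(-1)^id_i)$ to the Hochschild complex $(C^G_n,\sum_{i\leq n}(-1)^id_i)$, and it suffices to treat these separately. Choose $e,f$ with $\beta(f,e)=1$, and omit tensor signs. The bar complexes are contractible, since the multiplications of $A$ and $A\cotimes l(\beta)$ have the right linear sections $a\mapsto(1,a)$ and $a_0e_0f_0\mapsto(1e_0f,a_0ef_0)$. In the Hochschild complex we apply the automorphism which replaces $e_0$ by $s\cdot e_0$. It removes the action on $l(\beta)$ from $d_n$ and from $\tr$. After this change the maps
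\[
h_j(s;x_0,\dots,x_n)=\prod_{i<j}\beta(f_i,e_{i+1})\;(s;a_0e_0f,a_1ef,\dots,a_jef,1ef_j,x_{j+1},\dots,x_n)
\]
form a presimplicial homotopy from $\id$ to $\kappa\tr$, as in \cite[section 1.2]{Loday}. Here $\kappa$ is induced by $a\mapsto aef$, and $\tr\kappa=\id$. This proves the claim.

Now let $P$ be projective. The mapping cone of $\SHom_G(P,\tr)$ is the product of the spaces $\SHom_G(P,\Omega_G^{n-1}(A\cotimes l(\beta))\oplus\Omega_G^n(A))$. The part of its differential which lowers $n$ is exact by the claim and lemma \ref{average}. So the cone is exact by lemma \ref{filtration}. For the last assertion note that every $\Omega^n(A\cotimes l(\beta))$ has a tensor factor $E$, and that $E$ is a direct summand of a module $\D(G)\cotimes E'$.
\end{proof}

It follows that
\begin{equation}\label{derived}
HP^G_*(A,B)=H_*\SHom_G(P_A,P_B)=H_*\SHom_G(P_A,\X_G(B))
\end{equation}
for arbitrary resolutions $P_A\to\X_G(A)$ and $P_B\to\X_G(B)$. We also recover two facts from \cite[section 11]{V}. The trace is a natural $HP^G$-equivalence from $A\cotimes l(\beta)$ to $A$, and for compact $G$ one may take $P_A=\X_G(A)$.

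Let $H\subset G$ be a closed subgroup. For a paracomplex $P=\OO_G\cotimes V$ we obtain a paracomplex $P|_H=\OO_H\cotimes V$ by restricting the family $\partial(s)$ to $s\in H$. If $P$ is projective, so is $P|_H$, because $\D(G)$ is a relatively projective $H$-module. Indeed, let $c$ be a smooth Bruhat function, so that $\int_Hc(h^{-1}g)dh=1$ for all $g$ and the support of $c$ meets $HC$ in a compact set for compact $C\subset G$. Then $f\mapsto(h\mapsto c\,(h^{-1}\cdot f))$ is an equivariant section of the integration map $\D(H)\cotimes\D(G)\to\D(G)$.

By proposition \ref{trace}, applied to $H$, the paracomplex $\X_G(A\cotimes\K_G)|_H=\X_H(A\cotimes\K_G)$ is a resolution of $\X_H(A)$. Hence restriction of families defines a map
\[
\res^G_H:HP^G_*(A,B)\to HP^H_*(A,B).
\]
It preserves composition products and the classes of equivariant homomorphisms.

\section{Flows}\label{secflow}

This section contains the local form of the main theorem. We fix a Lie quotient $\bar G$ of $G$, a projective paracomplex $P=\OO_G\cotimes V$ and a paracomplex $M=\OO_G\cotimes W$. For $Z$ and $\xi$ as in section \ref{secprel} we put
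\[
\F(Z,\xi)=\Hom_G(V,\E(Z_G,\xi\otimes W)),\qquad\F(Z)=\F(Z,\CC).
\]
The elements of this space are equivariant smooth families of maps $V\to\xi_z\otimes W$ indexed by the points $(s,z)$ of $Z_G$. The operator $\nabla$ acts on them pointwise, using $\partial(s)$, and
\begin{equation}\label{curvature}
\nabla^2\phi=\phi\circ s^{-1}-s^{-1}\circ\phi.
\end{equation}
If every $s\in\bar G$ acts trivially on the fibre $Z_s$, then the right hand side vanishes on $\F(Z)$ by equivariance, so that $\F(Z)$ is a complex. For instance $\F(\bar G)=\SHom_G(P,M)$.

\begin{definition}
Let $U\subset\bar G$ be open and invariant under conjugation. A flow over $U$ consists of an equivariant smooth fibre bundle $Z\to U$, whose fibres are contractible manifolds of bounded dimension, and an invariant complete vertical vector field $v$ on $Z$, whose time one map on $Z_s$ is the action of $s$ for every $s\in U$. The flow is regular if $v$, as a section of the vertical tangent bundle over $Z$, is transversal to the zero section.
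\end{definition}

Transversality is required on the total space only, not on the individual fibres. The zero set $S$ of a regular flow is an invariant closed submanifold, possibly empty, and $s$ acts trivially on $S_s$.

\begin{prop}\label{local}
Let $S$ be the zero set of a regular flow over $U$. Then the pullback map $\F(U)\to\F(S)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Let $\F^p=\F(Z,\xi^p)$, where $\xi^p$ is the bundle of vertical $p$-forms, and let $\F^\bullet$ be the sum of these spaces for $0\leq p\leq m$, with $m$ a bound for the fibre dimension. On $\F^\bullet$ we have the vertical de Rham differential $d$, the contraction $\iota$ with $v$, the Lie derivative $\mathcal{L}=d\iota+\iota d$ and the pullbacks $\Phi_t^*$ by the flow of $v$. Put
\[
u=\int_0^1\Phi_t^*\,dt,\qquad w=\int_0^1(1-t)\Phi_t^*\,dt.
\]
Then
\begin{equation}\label{uw}
u\mathcal{L}=\Phi_1^*-\id,\qquad w\mathcal{L}=u-\id.
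\end{equation}
Let $\tau\phi=s^{-1}\circ\phi$, and multiply $\nabla$ by $(-1)^p$ on $\F^p$. The families $\partial(s)$ are constant along the fibres of $Z$ and commute with $s$. Hence $\nabla$ anticommutes with $d$ and $\iota$, while $\tau$, $u$ and $w$ commute with all these operators. Equivariance of $\phi$ under $s$ gives $\Phi_1^*\phi=s\circ\phi\circ s^{-1}$. So (\ref{curvature}) becomes
\[
\nabla^2=\tau(\Phi_1^*-\id)=\tau u\mathcal{L}.
\]
Consequently both of the operators
\[
\delta=\nabla+d-\tau u\iota,\qquad\delta'=\nabla+ud-\tau\iota
\]
have square zero. The map in the proposition is the composite of the chain maps
\[
\F(U)\xrightarrow{\ j\ }(\F^\bullet,\delta)\xrightarrow{\ \Psi\ }(\F^\bullet,\delta')\xrightarrow{\ r\ }\F(S).
\]
Here $j$ is the pullback to $\F^0$, the map $\Psi$ is $u^p$ on $\F^p$, and $r$ is restriction on $\F^0$ and zero on forms of positive degree. We show that all three are quasi-isomorphisms.

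\emph{The map $\Psi$.} The operator $\Psi'$ given by $u^{m-p}$ on $\F^p$ is a chain map in the opposite direction, and $\Psi\Psi'=\Psi'\Psi=u^m$. By (\ref{uw}) we have the anticommutators
\[
[\delta,w\iota]=u-\id,\qquad[\delta',-\tau^{-1}wd]=u-\id.
\]
So $u$ is homotopic to the identity for both differentials, and $\Psi$ is a homotopy equivalence.

\emph{The map $j$.} Consider the vertical de Rham complex with values in $W$, augmented by $\E(U_G,W)$. Over an open subset of $U$ on which $Z$ is trivial, a smooth contraction of the fibre gives a linear contraction of this complex. The differentials are linear over $C^\infty(U)$, so the local contractions can be added up with a partition of unity. By lemma \ref{average} the complex $0\to\F(U)\to\F^0\to\cdots\to\F^m\to0$ is exact. Lemma \ref{filtration}, with the finite grading reversed, shows that the mapping cone of $j$ is exact.

\emph{The map $r$.} Consider the complex of vertical forms with values in $W$ and differential $\iota$, augmented by restriction to $\E(S_G,W)$. Its differentials are linear over $C^\infty(Z)$, so again it is enough to contract it locally. Away from $S$ we take the exterior product with a one-form $\alpha$ such that $\alpha(v)=1$. Near a point of $S$ write $v=\sum y_ie_i$ in a local frame. By regularity the $y_i$ are part of a coordinate system, and we let $y$ range over a ball. Identify the dual frame with the $dy_i$. Then $\iota$ becomes contraction with the Euler field on forms in the variables $y$. If $\mu_t$ denotes multiplication of $y$ by $t$, then
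\[
h\omega=\int_0^1\mu_t^*(d_y\omega)\,\frac{dt}{t}
\]
satisfies $\iota h+h\iota=\id-\mu_0^*$. The integrand is smooth because $d_y\omega$ has positive degree. Together with the extension of functions on $S_G$ which is constant in $y$, this is the required contraction. By lemma \ref{average} the complex $0\to\F^m\to\cdots\to\F^0\to\F(S)\to0$ is exact. It remains exact if $\iota$ is replaced by $-\tau\iota$, since $\tau$ is invertible. By lemma \ref{filtration} the mapping cone of $r$ is exact.
\end{proof}

\section{Contractible homogeneous spaces}\label{sechom}

In this section we construct flows. Throughout, $H$ is a closed subgroup of a locally compact group $G$ such that $X=G/H$ is contractible. We write $\bar G$ and $\bar H$ for the quotients of $G$ and $H$ by the kernel of the action on $X$. Identity components are indicated by a superscript $0$.

\begin{lemma}\label{lie}
The space $X$ is a manifold and $\bar G$ is a Lie group.
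\end{lemma}

\begin{proof}
We use theorems A and B of Hofmann and Kramer \cite{HK}. By the first, a homogeneous space of a compact group is a manifold if some nonempty open subset can be contracted within the space. By the second, $\bar G$ is a Lie group if $X$ is connected and locally contractible.

Choose an open almost connected subgroup $G_1\subset G$ and a compact normal subgroup $N\subset G_1$ with Lie quotient \cite{MZ}. Since $X$ is connected, $G_1$ acts transitively. The quotient $N\backslash X$ is a manifold, and $X\to N\backslash X$ is a fibre bundle because $G_1\to N\backslash X$ has local sections. The fibre is a homogeneous space of $N$. It is homotopy equivalent to the loop space of the base, hence to a CW-complex \cite{Milnor}. The preimage of a suitable contractible open subset of this CW-complex is nonempty and contracts within the fibre. So the fibre is a manifold, and both assertions follow.
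\end{proof}

We recall the structure of a Lie group $Q$ with finitely many components \cite[chapter XV]{Hochschild}. It has a maximal compact subgroup $K$, and every compact subgroup is conjugate to a subgroup of $K$. There are $\Ad(K)$-invariant subspaces $\fp_1,\dots,\fp_r$ of the Lie algebra $\fq$ such that
\begin{equation}\label{mostow}
\fp_1\times\cdots\times\fp_r\times K\to Q,\qquad(y_1,\dots,y_r,k)\mapsto\exp(y_1)\cdots\exp(y_r)k
\end{equation}
is a diffeomorphism. Thus $Q/K$ is $K$-equivariantly diffeomorphic to the vector space $\fp=\bigoplus\fp_i$. It follows that $Q/R$, for a closed subgroup $R$, is contractible iff $R$ has finitely many components and contains a maximal compact subgroup of $Q$. For the forward implication note that an inclusion of compact Lie groups which is a homotopy equivalence is onto.

\begin{definition}\label{elementary}
The action on $X$ is elementary if it factors through a homomorphism $\rho:\bar G\to Q$, where $Q$ is a Lie group with finitely many components acting faithfully on $X$, and one of the following holds.
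\begin{enumerate}
\item[a)] $X$ is a real vector space and $Q$ is its group of affine transformations.
\item[b)] $\fq$ is semisimple, and the isotropy algebras $\fq_x$ are their own normalizers.
\end{enumerate}
\end{definition}

\begin{prop}\label{tower}
Let $\dim X>0$. Then the action is elementary, or there is a closed subgroup $H\subset H'\subset G$ such that $G/H'$ and $H'/H$ are contractible manifolds of smaller dimension than $X$.
\end{prop}

\begin{proof}
Let $\fg$ and $\fh$ be the Lie algebras of $\bar G$ and $\bar H$. Since $X$ is connected and simply connected, $\bar G^0$ acts transitively and $\bar H\cap\bar G^0=\bar H^0$. The group $\bar H^0$ contains a maximal compact subgroup $K$ of $\bar G^0$. By faithfulness $\fh$ contains no nonzero ideal of $\fg$.

Suppose that there is an $\Ad(\bar H)$-invariant subalgebra strictly between $\fh$ and $\fg$, and let $R\supset\bar H^0$ be the corresponding analytic subgroup. It is normal in its closure $R'$. The map $\pi_1(R)\to\pi_1(R')$ is onto, because $K\subset R$ is maximal compact in $R'$. Hence the preimage of $R$ in the universal cover of $R'$ is a normal analytic subgroup. Such subgroups of simply connected Lie groups are closed, so $R$ is closed. The group $R\bar H$ meets $\bar G^0$ in $R$ and is therefore closed as well. Let $H'$ be its preimage in $G$. Then $G/H'=\bar G^0/R$ and $H'/H=R/\bar H^0$ are contractible, since $K$ is maximal compact in all three groups.

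Now suppose that there is no such subalgebra. If $\fg$ is not semisimple, the derived series of its radical yields a nonzero abelian ideal $\mathfrak{a}$ which is invariant under all automorphisms. Then $\mathfrak{a}+\fh=\fg$, so the vector group $\mathfrak{a}$ acts transitively on $X$ through the exponential map. The stabilizer is connected, because $X$ is simply connected. Thus $X$ is a quotient vector space of $\mathfrak{a}$, on which $\bar H$ acts linearly and $\exp(\mathfrak{a})$ by translations. This is case a).

If $\fg$ is semisimple, the normalizer of $\fh$ is $\fh$ or $\fg$. In the first case consider the homomorphism $\Ad$ from $\bar H$ to the real algebraic group of automorphisms of $\fg$ which preserve $\fh$. It induces an isomorphism of Lie algebras. It is injective, since an element of the kernel fixes a point of $X$ and commutes with the transitive group $\bar G^0$. So $\bar H$ and $\bar G$ have finitely many components, and b) holds with $Q=\bar G$. In the second case $\fh=0$. Then $X=\bar G^0$ is simply connected and $\bar G=\bar G^0\rtimes\bar H$. We take $Q=\bar G^0\rtimes\Aut(\fg)$. Here $\fq\cong\fg\oplus\fg$ and the isotropy algebra is the diagonal, so b) holds again.
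\end{proof}

Flows will be obtained from logarithms. Let $\rho:\bar G\to Q$ be a homomorphism to a Lie group with finitely many components, and let $U\subset\bar G$ be open and invariant. A \emph{logarithm} of $\rho$ on $U$ is a smooth map $Y:U\to\fq$ such that
\[
Y(gsg^{-1})=\Ad(\rho(g))Y(s),\qquad\exp(nY(s))=\rho(s)^n
\]
for some fixed $n\geq1$. Taking $g=s$ we see that $\rho(s)$ commutes with $\exp(tY(s))$. So $k(s)=\rho(s)\exp(-Y(s))$ satisfies $k(s)^n=1$.

\begin{lemma}\label{log}
Let $Y$ be a logarithm on $U$ and let $X'=Q/R$ be contractible. Then
\[
Z=\{(s,x)\in U\times X'\mid k(s)x=x\},
\]
with the vector field generated by $Y(s)$ on $Z_s$, is a flow over $U$. Its zero set consists of the pairs $(s,x)$ with $\rho(s)x=x$ and $Y(s)\in\fq_x$.
\end{lemma}

\begin{proof}
The group $\exp(tY(s))$ preserves $Z_s$, and $\exp(Y(s))$ agrees there with $\rho(s)$. Only local triviality of $Z$ and contractibility of the fibres remain to be checked.

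Let $k\in Q$ with $k^n=1$. The map $(y,y')\mapsto\exp(y)k\exp(y')\exp(-y)$, where $y$ lies in the image and $y'$ in the kernel of $\id-\Ad(k)$, is a local diffeomorphism at $0$. Near $0$ its value has trivial $n$-th power only if $y'=0$. Hence locally $k(s)=g(s)kg(s)^{-1}$ with $k$ constant and $g$ smooth, and this trivializes $Z$.

Choose a maximal compact subgroup $K$ of $Q$ inside $R$. After conjugation we may assume $k\in K$. The fixed point sets $(Q/K)^k$ and $(R/K)^k$ are vector spaces by (\ref{mostow}). The map $(Q/K)^k\to(Q/R)^k$ is onto, since elements of finite order in $R$ are conjugate in $R$ to elements of $K$. So all three fixed point sets are connected. The orbits of the centralizers of $k$ on them are open, because taking $k$-invariants of tangent spaces is exact. Hence the three sets are homogeneous, and $(Q/K)^k\to(Q/R)^k$ is a fibre bundle with fibre $(R/K)^k$. Therefore $(Q/R)^k$ is contractible.
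\end{proof}

Let $\hat X=\{(s,x)\in\bar G\times X\mid sx=x\}$. The map $(s,x)\mapsto(sx,x)$ is a submersion, so $\hat X$ is a submanifold of dimension $\dim\bar G$. We write $\hat X|_U$ for its part over $U\subset\bar G$.

\begin{prop}\label{cover}
Assume that the action is elementary. Then $\bar G$ has a finite cover by invariant open sets $U$, with a subordinate invariant smooth partition of unity, such that each $\hat X|_U$ is the zero set of a regular flow over $U$.
\end{prop}

\begin{proof}
Let $\pi$ be the standard representation of $Q$ on $X\oplus\RR$ in case a) of definition \ref{elementary}, and the adjoint representation in case b). Let $U_n$ be the set of all $s\in\bar G$ such that the eigenvalues of $\pi\rho(s)^n$ have positive real part. By Dirichlet's approximation theorem the sets $U_n$ with $1\leq n\leq5^{\dim\pi}$ cover $\bar G$. They are pulled back, along the characteristic polynomial of $\pi\rho(s)$, from an open cover of the manifold of monic real polynomials of degree $\dim\pi$ with nonzero constant term. Pulling back a partition of unity gives an invariant one.

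On $U_n$ we define $Y$ by
\[
d\pi(Y(s))=\tfrac1n\log(\pi\rho(s)^n),
\]
using the principal branch. The right hand side lies in $d\pi(\fq)$. In case a) this holds because the last coordinate is an invariant linear form. In case b) the Jordan decomposition shows that it is a derivation, because $\log(\lambda\mu)=\log\lambda+\log\mu$ for $\lambda,\mu$ in the right half plane, and all derivations of $\fq$ are inner. Since $d\pi$ is injective, $Y$ is well defined, smooth and equivariant.

For fixed $s$ the operator $d\pi(Y(s))$ is a polynomial in $\pi\rho(s)$ which annihilates the fixed vectors of $\pi\rho(s)$. This implies
\begin{equation}\label{fixed}
sx=x\quad\Longrightarrow\quad Y(s)\in\fq_x.
\end{equation}
Indeed, in case a) the vector $(x,1)$ is fixed. In case b) the operator $\ad Y(s)$ preserves $\fq_x$, which is its own normalizer.

The element $z(s)=\rho(s)^n\exp(-nY(s))$ lies in the discrete group $\Gamma=\ker\pi$. Hence $U_n$ is the disjoint union of the invariant open sets $U'=\{z=1\}$ and $U''=\{z\neq1\}$. We split the partition of unity accordingly and treat these two sets in turn.

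On $U'$ the map $Y$ is a logarithm. Lemma \ref{log}, with $X'=X$, gives a flow $(Z,v)$, and its zero set is $\hat X|_{U'}$ by (\ref{fixed}). To prove regularity, choose a chart of $X$ near a zero and put $F(s,x)=sx-x$. The kernel of $dF$ at the zero has dimension $\dim\bar G$. On $Z$ we have
\[
F(s,x)=\int_0^1v(\Phi_t(s,x))\,dt=\Big(\int_0^1D_x\Phi_t\,dt\Big)v(s,x).
\]
So the kernel of the derivative of $v$ is contained in the kernel of $dF$. As $\dim Z=\dim\bar G+\dim Z_s$, the derivative of $v$ is onto.

The set $U''$ occurs only in case b). If $s\in U_n$ fixes $x$, then so does $z(s)$ by (\ref{fixed}). Since $z(s)$ commutes with the transitive group $Q^0$ and the action is faithful, $z(s)=1$. Thus $\hat X|_{U''}$ is empty, and we need a flow over $U''$ without zeros.

The centre of $Q^0$ is finitely generated and of finite index in $\Gamma$. Taking powers we find a free abelian subgroup $\Gamma_1$ of this centre which is normal in $Q$ and has finite index $m$ in $\Gamma$. Put $\Gamma_\RR=\Gamma_1\otimes\RR$ and
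\[
Q^+=(\Gamma_\RR\rtimes Q)/\{(-\gamma\otimes1,\gamma)\mid\gamma\in\Gamma_1\}.
\]
This Lie group has finitely many components and contains $Q$ as a closed subgroup. Its Lie algebra is $\Gamma_\RR\oplus\fq$, with $\Gamma_\RR$ central, and $\exp(\gamma\otimes1)=\gamma$. The map
\[
Y^+(s)=Y(s)+z(s)^m\otimes\tfrac{1}{nm}
\]
is smooth and equivariant, and $\exp(nmY^+(s))=\rho(s)^{nm}$. We apply lemma \ref{log} to this logarithm and to the quotient of $Q^+$ by a maximal compact subgroup. If the resulting flow had a zero over $s\in U''$, then $\rho(s)$ would lie in a compact subgroup of $Q^+$, hence in a compact subgroup of $Q$. But compact subgroups of $Q$ have fixed points in $X$. This contradicts $\hat X|_{U''}=\emptyset$.
\end{proof}

\section{The restriction theorem}\label{secmain}

We can now put the pieces together.

\begin{theorem}[Restriction]\label{main}
Let $G$ be a locally compact group and let $H$ be a closed subgroup such that $G/H$ is contractible. Then
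\[
\res^G_H:HP^G_*(A,B)\to HP^H_*(A,B)
\]
is an isomorphism for all pro-$G$-algebras $A$ and $B$.
\end{theorem}

\begin{proof}
By (\ref{derived}) it suffices to show that
\begin{equation}\label{resmap}
\SHom_G(P,M)\to\SHom_H(P|_H,M|_H)
\end{equation}
is a quasi-isomorphism for all paracomplexes $P$ and $M$ with $P$ projective. By lemma \ref{lie} we can argue by induction on the dimension of $X=G/H$, the case of dimension zero being trivial. Restriction preserves projectivity, so by proposition \ref{tower} we may assume that the action is elementary.

The space $\hat X_G=\{(s,x)\in G\times X\mid sx=x\}$ is the homogeneous bundle over $X$ with fibre $H$. Evaluation on this fibre is an isomorphism of complexes
\[
\F(\hat X)\cong\SHom_H(P|_H,M|_H).
\]
The inverse sends $\phi$ to the family $(ghg^{-1},gH)\mapsto g\phi(h)g^{-1}$, which is smooth because $G\to X$ has smooth local sections. Under this isomorphism (\ref{resmap}) becomes the pullback map $\F(\bar G)\to\F(\hat X)$.

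For an invariant open set $U$ let $\mathcal{C}(U)$ be the mapping cone of $\F(U)\to\F(\hat X|_U)$. Take the cover $U_1,\dots,U_r$ and the partition of unity $\chi_1,\dots,\chi_r$ from proposition \ref{cover}. Each $\mathcal{C}(U_i)$ is exact by proposition \ref{local}. Multiplication by $\chi_i$ is a chain map of $\mathcal{C}(\bar G)$ which factors through $\mathcal{C}(U_i)$, so it vanishes in homology. Since $\sum\chi_i=1$, the complex $\mathcal{C}(\bar G)$ is exact.
\end{proof}

Recall that $G$ is almost connected if $G/G^0$ is compact. Such a group has a compact normal subgroup whose quotient is a Lie group with finitely many components \cite{MZ}. Hence it has a maximal compact subgroup $K$, and $G/K$ is contractible.

\begin{cor}\label{compact}
For a locally compact group $G$ the following are equivalent.
\begin{enumerate}
\item[a)] $G$ is almost connected.
\item[b)] There is a compact subgroup $K$ such that $\res^G_K$ is an isomorphism for all pro-$G$-algebras.
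\end{enumerate}
In this case every maximal compact subgroup has property b).
\end{cor}

\begin{proof}
Only the implication from b) to a) is left. The compact group $K$ lies in an open almost connected subgroup $G_1$. Let $B$ be the algebra of finitely supported functions on $G/G_1$. Let $i:\CC\to B$ be the inclusion at the base point and $\epsilon:B\to\CC$ the evaluation there. The map $i$ is $K$-equivariant, so its class is the restriction of the class of a covariant map $\phi:\X_G(\K_G)\to\X_G(B)$. At the identity element $e$, both $\phi(e)$ and the homotopy equivalence $\tr(e)$ commute with $G$. Hence the class of $i$ in $HP_0(\CC,B)$ is $G$-invariant. But $\epsilon i=\id$, whereas $\epsilon gi=0$ for $g\notin G_1$. Therefore $G=G_1$.
\end{proof}

For example, if $G$ is almost connected then $HP^G_*(\CC,\CC)$ is the algebra $\D(K)^K$ of smooth class functions on $K$, concentrated in degree zero. If $G$ is moreover a Lie group acting smoothly on a closed manifold $M$, then the theorem of Brylinski and Block for $K$ \cite[theorem 14.1]{V} gives
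\[
HP^G_*(\CC,C^\infty(M))\cong\D(K)^K\otimes_{R(K)}K^*_K(M).
\]

\section{Descent}\label{secdesc}

In this section we show that crossed products are functorial on $HP^G$. For bornological algebras a duality map of this kind is constructed in \cite{VBS}. We need pro-algebras, and we need to keep track of a compact group of symmetries, so we give a direct argument. It rests on the description of the cyclic complex of a crossed product by coinvariants, which goes back to \cite{GJ} and \cite{Nistor}; compare also \cite[section 16]{V}.

Let $G=N\rtimes J$, where either $J$ is trivial, or $N$ is a finite dimensional real vector space and $J$ is compact. For a pro-$G$-algebra $A$ the crossed product $A\rtimes N$ is a pro-$J$-algebra with the action $(j\cdot f)(y)=j\cdot f(j^{-1}yj)$.

\begin{prop}\label{descent}
The assignment $A\mapsto A\rtimes N$ extends to a functor $HP^G\to HP^J$, which sends the class of an equivariant homomorphism $f$ to the class of $f\rtimes N$.
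\end{prop}

\begin{proof}
The group $G$ acts on $N=G/J$ by $s\cdot x=sxj^{-1}$, where $j$ denotes the image of $s$ in $J$, and it preserves left Haar measure. Let $\Lambda=l(\beta)$ for the pairing $\beta:\CC\times\D(N)\to\CC$ given by the integral. Since $J$ is compact, $\D(N)$ is a direct summand of $\D(G)$. So $\X_G(A\cotimes\Lambda)$ is a resolution of $\X_G(A)$ by proposition \ref{trace}.

An element $f$ of $C^G_n(A\cotimes\Lambda)$ is a test function of $(s,x_0,\dots,x_n)\in G\times N^{n+1}$ with values in $A^{\cotimes(n+1)}$. Let $\Delta$ be the modular function of $N$, so that $d(xg)=\Delta(g)dx$. Define $\pi:C^G_n(A\cotimes\Lambda)\to C^J_n(A\rtimes N)$ by
\[
\pi f(j,y_0,\dots,y_n)=\int_N(x_0^{-1}\otimes\cdots\otimes x_n^{-1})\cdot f(x_{n+1}jx_0^{-1},x_0,\dots,x_n)\,\frac{dx_0}{\Delta(x_0)},
\]
where $x_{i+1}=x_iy_i$ for $0\leq i\leq n$.

We check that $\pi$ commutes with $t$ and the $d_i$. For fixed $j$ we regard functions as measures, using left Haar measure on each copy of $N$ and its translate on $Nj$. Then all the operators involved are push-forwards of measures combined with pointwise operations on the values, so we can compute with point masses. The products in $A\cotimes\Lambda$ and $A\rtimes N$ are $(a,x)(a',x')=(aa',x)$ and $(a,y)(a',y')=(a\,(y\cdot a'),yy')$, and
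\[
\pi\big(s;(a_i,x_i)_i\big)=\big(j;(x_i^{-1}\cdot a_i,\,x_i^{-1}x_{i+1})_i\big),\qquad x_{n+1}=sx_0j^{-1}.
\]
For $i<n$ the product of the entries $i$ and $i+1$ on the right is $(x_i^{-1}\cdot(a_ia_{i+1}),x_i^{-1}x_{i+2})$. Hence $\pi d_i=d_i\pi$. The operator $t$ moves $(s^{-1}\cdot a_n,s^{-1}x_nj)$ to the front, and $\pi$ sends this entry to $(j^{-1}x_n^{-1}\cdot a_n,\,j^{-1}x_n^{-1}x_{n+1}j)$, while the other entries are shifted. Hence $\pi t=t\pi$. We obtain a map $\pi:\X_G(A\cotimes\Lambda)\to\X_J(A\rtimes N)$ which commutes with the differentials and with the actions of $J$ and $\OO_J$.

The integrand in the definition of $\pi$, as a function of $x_0$, gives an isomorphism $C^G_n(A\cotimes\Lambda)\cong\D(N)\cotimes C^J_n(A\rtimes N)$. It turns $\pi$ into the Haar integral, and the operator $f\mapsto\Delta(g)\,g\cdot f$ for $g\in N$ into left translation on $\D(N)$. Every translation invariant linear map $\lambda$ on a space $\D(N)\cotimes W$ factors uniquely through the integral. Indeed, $\lambda(\chi*\chi'\otimes w)=(\int\chi)\lambda(\chi'\otimes w)$, and we may let $\chi'$ run through an approximate identity \cite{Meyer}.

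Now let $\phi:\X_G(A\cotimes\Lambda)\to\X_G(B\cotimes\Lambda)$ be covariant. Applying the last observation levelwise to $\pi\phi$, we find a unique map $\bar\phi:\X_J(A\rtimes N)\to\X_J(B\rtimes N)$ with $\bar\phi\pi=\pi\phi$. By uniqueness $\bar\phi$ is $J$-covariant, and $\phi\mapsto\bar\phi$ is compatible with differentials, with composition and with homomorphisms. The assertion follows from (\ref{derived}).
\end{proof}

\section{The Green-Julg theorem}\label{secGJ}

In this section $G$ is an almost connected group and $K$ is a maximal compact subgroup. We equip $\D(G/K)=C^\infty_c(G/K)$ with pointwise multiplication.

\begin{theorem}[Green-Julg]\label{GJthm}
For every pro-$G$-algebra $A$ there are natural isomorphisms
\[
HP^G_*(\D(G/K),A)\cong HP_*(A\rtimes G),\qquad HP^G_*(\CC,A)\cong HP_*(A\rtimes K).
\]
\end{theorem}

The second isomorphism follows at once from theorem \ref{main} and theorem \ref{quoted} d). For the first one we shall construct an inverse of the restriction functor.

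There are a finite dimensional representation $\fp$ of $K$ and a smooth map $\sigma:\fp\to G$ such that $\sigma(k\cdot y)=k\sigma(y)k^{-1}$ and such that $(y,k)\mapsto\sigma(y)k$ identifies $\fp\times K$ with $G$, together with their test functions. For a Lie group this is (\ref{mostow}). In general we apply (\ref{mostow}) to a Lie quotient with compact kernel. We lift $\fp$ linearly to the Lie algebra of $G$, which is the projective limit of the Lie algebras of the Lie quotients, and average the lift over $K$. Then $\sigma$ is given by the same product of exponentials.

Let $C$ be the $K$-algebra $\D(\fp)$ with pointwise multiplication, so that $C\cong\D(G/K)$ as a $K$-algebra. Let $D$ be the $K$-algebra $\D(\fp)$ with convolution.

\begin{lemma}\label{invertible}
For every pro-$K$-algebra $B$ there are a natural $HP^K$-equivalence between $C\cotimes D\cotimes B$ and $B$, and a natural isomorphism $HP^K_*(\CC,D\cotimes B)\cong HP^K_*(C,B)$.
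\end{lemma}

\begin{proof}
The action of $K$ on $C$ extends to the group $G'=\fp\rtimes K$ in two ways, with $\fp$ acting by translations or trivially. The two $G'$-algebras agree as $K$-algebras, so they are $HP^{G'}$-equivalent by theorem \ref{main}. By proposition \ref{descent} their crossed products by $\fp$ are $HP^K$-equivalent. The first crossed product is the algebra of kernels $\D(\fp\times\fp)$, which has the form $l(\beta)$, and the second is $C\cotimes D$. Hence $C\cotimes D$ is $HP^K$-equivalent to $\CC$. By theorem \ref{quoted} c) we get
\[
\X_K(C)\boxtimes\X_K(D)\simeq\OO_K\simeq\X_K(D)\boxtimes\X_K(C).
\]
Three properties of $\boxtimes$ can be read off from (\ref{box}). The construction $M\boxtimes-$ acts on the complexes of covariant maps, with the usual sign rule. A homotopy $h$ in the first variable induces the homotopy $x\otimes y\mapsto hx\otimes T^{|x|-1}y$. Finally, $x\otimes y\otimes z\mapsto x\otimes y\otimes T^{-|x||y|}z$ is a natural isomorphism from $(M\boxtimes M')\boxtimes M''$ to $M\boxtimes(M'\boxtimes M'')$. It follows that $\X_K(C)\boxtimes-$ and $\X_K(D)\boxtimes-$ are mutually inverse equivalences of the graded homotopy category of paracomplexes. Since $K$ is compact, $HP^K$ is a full subcategory of this category by means of $\X_K$. Both assertions now follow from theorem \ref{quoted} c).
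\end{proof}

For a pro-$K$-algebra $B$ let $\ind B$ be the pro-$G$-algebra of test functions $f:G\to B$ with $f(gk)=k^{-1}\cdot f(g)$, with pointwise product and the action by left translations. The map $f\mapsto f\circ\sigma$ is an isomorphism
\begin{equation}\label{resind}
\ind B\cong C\cotimes B
\end{equation}
of pro-$K$-algebras. The next lemma is a smooth form of Green's imprimitivity theorem \cite{Green}; see also \cite{Gastaldi}.

\begin{lemma}\label{imprimitivity}
The pro-algebras $(\ind B)\rtimes G$ and $B\rtimes K$ are naturally $HP$-equivalent.
\end{lemma}

\begin{proof}
In the coordinates $g=k\sigma(z)^{-1}$ the left Haar measure of $G$ is $dk\,d\nu(z)$ for a smooth positive density $\nu$ on $\fp$. For $F\in(\ind B)\rtimes G$ put
\[
\tilde F(x,y,k)=F(\sigma(x)k\sigma(y)^{-1})(\sigma(x)).
\]
This is a linear isomorphism onto $\D(\fp\times\fp\times K)\cotimes B$. Writing the variable in the convolution integral as $\sigma(x)l\sigma(z)^{-1}$ we obtain
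\[
\widetilde{F*F'}(x,y,k)=\int_\fp\int_K\tilde F(x,z,l)\;l\cdot\tilde F'(z,y,l^{-1}k)\,dl\,d\nu(z).
\]
Thus $(\ind B)\rtimes G\cong(B\rtimes K)\cotimes l(\beta)$, where $\beta$ is the pairing on $\D(\fp)$ defined by $\nu$. Now apply proposition \ref{trace} for the trivial group.
\end{proof}

\begin{theorem}\label{equivalence}
Restriction is an equivalence of categories $HP^G\to HP^K$. Every pro-$G$-algebra $A$ is naturally $HP^G$-equivalent to $\ind(D\cotimes A)$, and $A\rtimes G$ is naturally $HP$-equivalent to $(D\cotimes A)\rtimes K$.
\end{theorem}

\begin{proof}
Restriction is fully faithful by theorem \ref{main}. By (\ref{resind}) and lemma \ref{invertible}, every pro-$K$-algebra $B$ is naturally $HP^K$-equivalent to the restriction of $\ind(D\cotimes B)$. This proves the first assertion. For $B=A$ the equivalence lifts uniquely to $HP^G$, and the lift is natural by uniqueness. The last assertion follows from proposition \ref{descent} and lemma \ref{imprimitivity}.
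\end{proof}

The algebra $(D\cotimes A)\rtimes K$ is the crossed product of $A$ by the motion group $\fp\rtimes K$, with $\fp$ acting trivially on $A$. Taking $A=\CC$ and restricting, we also see that the proper algebra $\ind D$ is $HP^H$-equivalent to $\CC$ for every closed subgroup $H$ of $G$. In this sense the equation $\gamma=1$ holds in equivariant periodic cyclic homology for all closed subgroups of almost connected groups, including those with property (T).

It remains to prove the first isomorphism of theorem \ref{GJthm}. Using theorem \ref{main}, lemma \ref{invertible}, theorem \ref{quoted} d) and theorem \ref{equivalence}, in this order, we obtain natural isomorphisms
\begin{align*}
HP^G_*(\D(G/K),A)&\cong HP^K_*(C,A)\cong HP^K_*(\CC,D\cotimes A)\\
&\cong HP_*((D\cotimes A)\rtimes K)\cong HP_*(A\rtimes G).
\end{align*}
Theorem \ref{GJthm} is proved. \qed

\end{document}
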